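\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[colorlinks,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Card}{Card}

\begin{document}

\title{A short proof of the landscape law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of the landscape law of David, Filoche
and Mayboroda. This law compares the integrated density of states $N$ of
$L=-\Delta+V$ with a box-counting function $N_u$ built from the solution of
$Lu=1$. The proof also removes the negative term from the original lower
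bound: $N_u(c\mu)\le N(\mu)\le N_u(2\mu)$ for every bounded $V\ge0$ and every
$\mu>0$, where $c>0$ depends only on the dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The number of quantum states below a given energy governs much of the
behavior of a material, and it is hard to read this number from a rough
potential. The landscape law of David, Filoche and Mayboroda \cite{DFM}
estimates it at all energies in terms of the solution of one linear equation.
The upper estimate in that law is quick to prove. The lower one takes more
work, and it carries a correction term. Our aim is to derive the lower
estimate from a single trial function, in such a way that the correction
never appears.

Let $\Omega=(\RR/R_0\ZZ)^d$, with $d\ge1$ and $R_0>0$; equivalently, $\Omega$
is a cube with periodic boundary conditions. Let $V\in L^\infty(\Omega)$ be
nonnegative and not identically zero. The integrated density of states of
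$L=-\Delta+V$ is
\[
N(\mu)=\frac1{|\Omega|}\Card\{j:\lambda_j\le\mu\},
\]
where the $\lambda_j$ are the eigenvalues of $L$, repeated according to
multiplicity.

The Weyl law predicts $N(\mu)$ from the volume of $\{|\xi|^2+V(x)<\mu\}$ in
phase space, and can be far off when $V$ varies on scales shorter than
$\mu^{-1/2}$. Fefferman and Phong \cite{F} count instead the cubes of side
$\mu^{-1/2}$ on which $V$ is small. This gives two-sided bounds for regular
potentials, such as polynomials. The idea of \cite{DFM} is to count cubes for
the effective potential $1/u$, where the \emph{localization landscape} $u$ of
\cite{FM} is the solution of $Lu=1$ on $\Omega$.

To be specific, divide $\Omega$ into a grid of closed cubes of side $R_0/k$,
where $k=\lfloor R_0\sqrt\mu\rfloor$. This side equals $\kappa\mu^{-1/2}$
with $1\le\kappa<2$. Set
\[
N_u(\mu)=\frac1{|\Omega|}
\Card\Big\{Q\text{ in the grid}:\ \min_Q\frac1u\le\mu\Big\}.
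\]
This is the definition of \cite{DFM}, and it requires $\mu\ge R_0^{-2}$. For
smaller $\mu$ we take $k=1$. The landscape law \cite[Theorem~1.7]{DFM} states
that, with dimensional constants $C_1,\dots,C_4$,
\begin{equation}\label{old}
C_1\alpha^dN_u(C_2\alpha^{d+2}\mu)-C_3N_u(C_2\alpha^{d+4}\mu)
\le N(\mu)\le N_u(C_4\mu)
\end{equation}
whenever $0<\alpha<2^{-4}$ and $\mu>0$.

The lower bound is proved in \cite{DFM} by cutting $u$ off to individual
cubes. Such a trial function may have a large Rayleigh quotient if $u$ is
much larger near the boundary of the cube than in its middle. The proof
therefore works with two scales of ratio $\alpha$ and two levels of $u$. It
applies Moser's estimate on the inner cubes, discards the outer cubes where
$u$ is too large, and averages over translations of the grid. The discarded
cubes produce the negative term. Further arguments remove that term when
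$u^2$ satisfies a doubling condition \cite[Theorem~1.9]{DFM} and, in
expectation, for Anderson potentials \cite[Theorem~1.13]{DFM}.

The later proofs that we know also rely on local cutoffs. They treat lattices
\cite{AFMWZ}, graphs \cite{SWZ}, and the whole of $\RR^d$ \cite{BFS1,BFS2}.
The last two papers have no negative term, but they assume Kato-type and
doubling conditions on $V$, or a Harnack inequality for $u$, and their
constants depend on these assumptions. We prove the following.

\begin{theorem}[The landscape law without correction]\label{main}
There is a constant $c>0$, depending only on $d$, such that
\begin{equation}\label{new}
N_u(c\mu)\le N(\mu)\le N_u(2\mu)\qquad\text{for all }\mu>0.
\end{equation}
\end{theorem}

This contains the three results of \cite{DFM} just quoted.
\begin{itemize}
\item For $0<\alpha<1$ we get
$\alpha^dN_u(c\alpha^{d+2}\mu)\le N(\alpha^{d+2}\mu)\le N(\mu)$. Hence
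\eqref{old} holds with $C_1=1$, $C_2=c$, $C_4=2$ and any $C_3\ge0$.
\item The conclusion in the doubling case is \eqref{new} itself, so the
doubling hypothesis can be dropped.
\item The comparison for Anderson potentials follows by taking expectations;
see Section~\ref{S3}.
\end{itemize}

The same proof shows that one may measure volumes instead of counting cubes.
Write
\[
\cV(\mu)=\frac{|\{1/u\le\mu\}|}{|\Omega|},\qquad
N_W(\mu)=\frac{1}{(2\pi)^d|\Omega|}\iint_{|\xi|^2+1/u(x)<\mu}dx\,d\xi .
\]
The second quantity is the Weyl prediction for $W=1/u$, which was found
numerically to approximate $N$ well \cite{ADFJM2}.

\begin{corollary}[The effective Weyl law, up to constants]\label{weyl}
With $c$ as above and a constant $C$ depending only on $d$, we have for all
$\mu\ge R_0^{-2}$
\begin{gather}
(c\mu)^{d/2}\,\cV(c\mu)\le N(\mu)\le (C\mu)^{d/2}\,\cV(C\mu),\label{vol}\\
N_W(c\mu)\le N(\mu)\le N_W(C\mu).\label{phase}
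\end{gather}
\end{corollary}

Estimates of the form \eqref{vol} were obtained on $\RR^d$ in
\cite{BFS1,BFS2}, under the additional assumptions mentioned above.

Our trial function is $\min(u,1/\mu)$, cut off at a distance of order
$\mu^{-1/2}$ from the set $\{u\ge1/\mu\}$. After truncation the large values
of $u$ do no harm to the energy, and nothing has to be discarded. The point
is that truncation also leaves enough mass. To see this we integrate the mean
value inequality over a neighborhood of the whole set $\{u\ge1/\mu\}$. The
part of $u$ above the truncation level then occurs on both sides and cancels.

To our knowledge, this choice of trial function and this cancellation
(Step~II below) are new. The other ingredients are borrowed, and we include
their proofs. Step~I is the argument of \cite{DFM}, based on an inequality
from \cite{ADFJM1}. The idea of multiplying $u$ by a cutoff is also taken
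from \cite{DFM}, and Step~III is the usual Caccioppoli computation. The mean
value inequality is a standard tool for torsion functions; see, e.g.,
\cite[Section~2]{BM}. Step~IV is Kr\"oger's averaging over plane waves
\cite{Kr}, with a bounded amplitude as in \cite[Theorem~2.1]{HPS}.

\section{Main estimates: one scale and one trial function}

This section contains the \emph{proof of Theorem~\ref{main}}. We write
$\|\cdot\|$ for the norm of $L^2(\Omega)$ and
$\cE(g)=\int_\Omega|\nabla g|^2+V|g|^2$. Since $V$ is bounded, $u$ and the
eigenfunctions of $L$ are of class $C^1$, and the maximum principle gives
$u\ge1/\|V\|_\infty>0$. We take the eigenfunctions real. The equation $Lu=1$
means that
\begin{equation}\label{weak}
\int_\Omega\nabla u\cdot\nabla\varphi+Vu\varphi=\int_\Omega\varphi
\qquad\text{for all }\varphi\in W^{1,2}(\Omega).
\end{equation}

We must show that $N(\nu/2)\le N_u(\nu)\le N(\nu/c)$ for each $\nu>0$.
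Replace $R_0$, $V$, $u$ by $\sqrt\nu R_0$, $\nu^{-1}V(\cdot/\sqrt\nu)$,
$\nu u(\cdot/\sqrt\nu)$. This preserves the equation $Lu=1$, divides the
eigenvalues by $\nu$, and maps the cubes counted at energy $\nu$ to those
counted at energy $1$. So we may assume that $\nu=1$.

Let $S=\{u\ge1\}$, let $\F$ be the family of grid cubes that meet $S$, and
let $U\supset S$ be their union. Then $n=\Card\F$ equals $|\Omega|N_u(1)$.
The cubes have side $\ell<2$, and $\ell\ge1$ unless the grid consists of the
single cube $\Omega$.

\medskip
\noindent\textbf{Step I: the upper bound.}
For real $g\in C^1(\Omega)$ we have
$\nabla u\cdot\nabla(g^2/u)=|\nabla g|^2-|\nabla g-\frac gu\nabla u|^2$.
Hence \eqref{weak} with $\varphi=g^2/u$ gives $\int_\Omega g^2/u\le\cE(g)$.

Suppose that $g$ is a real combination of eigenfunctions with eigenvalues at
most $1/2$, and that $\int_Qg=0$ for each $Q\in\F$. On these cubes we use the
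Poincar\'e inequality $\int_Qg^2\le(\ell/\pi)^2\int_Q|\nabla g|^2$, and
outside $U$ we use $u<1$. This gives
\[
\|g\|^2\le\frac4{\pi^2}\int_U|\nabla g|^2+\int_{\Omega\setminus U}\frac{g^2}u
\le\frac32\,\cE(g)\le\frac34\,\|g\|^2,
\]
so $g=0$. We imposed only $n$ linear conditions, so at most $n$ eigenvalues
are $\le1/2$. That is, $N(1/2)\le N_u(1)$.

\medskip
\noindent\textbf{Step II: the trial function and its mass.}
For the lower bound we may assume $n\ge1$. Let
$S_t=\{x\in\Omega:\dist(x,S)\le t\}$, with the distance of the torus. Then
\begin{equation}\label{sizes}
(2\sqrt d)^{-d}\,|U|\le|S_1|\le|S_4|\le9^d\,|U|.
\end{equation}
Indeed, shrinking $Q\in\F$ by the factor $2\sqrt d$ towards a point of
$Q\cap S$ produces a subset of $Q\cap S_1$. Also, the concentric cubes $9Q$,
$Q\in\F$, cover $S_4$. Define
\[
f=\chi\,\min(u,1),\qquad\text{where }
\chi(x)=\min\big\{1,\,(4-\dist(x,S))_+\big\}.
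\]
Thus $\chi=1$ on $S_3$, $\chi=0$ outside $S_4$, and $|\nabla\chi|\le1$. The
function $f$ is Lipschitz, and $0\le f\le1$. We claim that
\begin{equation}\label{mass}
\int_\Omega f\ge2^{-d-1}|S_1|.
\end{equation}

Extend $u$ periodically to $\RR^d$. Since $\Delta u=Vu-1\ge-1$, the function
$y\mapsto u(y)+|y-x|^2/(2d)$ is subharmonic. Hence, for all $x$ and all
$r>0$,
\begin{equation}\label{mean}
\fint_{B(x,r)}u\ge u(x)-\frac{r^2}{2(d+2)}\ge u(x)-\frac{r^2}6 .
\end{equation}
Let $w=(u-1)_+$ be the part of $u$ removed by the truncation. Then
\begin{equation}\label{key}
\fint_{B(x,2)}u\ge w(x)+2^{-d-1}\qquad\text{for all }x\in S_1.
\end{equation}
Indeed, if $x\in S$, then by \eqref{mean} the average is at least
$u(x)-\frac23=w(x)+\frac13$. If $x\in S_1\setminus S$, then $w(x)=0$ and
$B(x,2)$ contains a ball $B(y,1)$ with $u(y)\ge1$. By \eqref{mean} on that
ball, the average is at least $\frac56\,2^{-d}$.

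Now integrate \eqref{key} over $S_1$. Since $w$ vanishes outside $S$, and
$S_1+z\subset S_3$ for $|z|\le2$, we get
\[
\int_{S_3}w+2^{-d-1}|S_1|
\le\fint_{B(0,2)}\int_{S_1}u(x+z)\,dx\,dz\le\int_{S_3}u .
\]
On $S_3$ we have $u-w=f$, and \eqref{mass} follows.

\medskip
\noindent\textbf{Step III: the energy of the trial function.}
Almost everywhere on $\Omega$,
\[
|\nabla f|^2+Vf^2\le\nabla u\cdot\nabla(\chi f)+Vu\,\chi f+|\nabla\chi|^2 .
\]
Indeed, on $S$ we have $f=\chi=1$, so $\nabla f$ and $\nabla(\chi f)$ vanish
almost everywhere there, and $V\le Vu$. Outside $S$ we have $u<1$, $f=\chi u$,
and $|\nabla(\chi u)|^2=\nabla u\cdot\nabla(\chi^2u)+u^2|\nabla\chi|^2$.
Integrating, and using \eqref{weak} with $\varphi=\chi f$, we find
\[
\cE(f)\le\int_\Omega\chi f+|\nabla\chi|^2\le2|S_4| .
\]
By Cauchy--Schwarz, $\|f\|^2\ge(\int_\Omega f)^2/|S_4|$. In view of
\eqref{sizes} and \eqref{mass}, there are therefore constants $b,\Lambda>0$,
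depending only on $d$, such that
\begin{equation}\label{trial}
\|f\|^2\ge b\,|U|\qquad\text{and}\qquad\cE(f)\le\Lambda\|f\|^2 .
\end{equation}

\medskip
\noindent\textbf{Step IV: the lower bound.}
Set $s=(2/b)^{1/d}$ and $\mu_0=2(\Lambda+4\pi^2ds^2)$. Let
$\psi_1,\dots,\psi_m$ be orthonormal eigenfunctions for all the eigenvalues
$\le\mu_0$, so that $m=|\Omega|N(\mu_0)$. Let $\Xi$ be the set of
$\xi\in\frac{2\pi}{R_0}\ZZ^d$ with $\max_i|\xi_i|\le2\pi s$. It has
$(2\lfloor sR_0\rfloor+1)^d\ge s^d|\Omega|$ elements.

For $\xi\in\Xi$ put $f_\xi(x)=f(x)e^{i\xi\cdot x}$. Expanding $f_\xi$ in
eigenfunctions, and then using that $f$ is real, we obtain
\[
\mu_0\Big(\|f\|^2-\sum_{j=1}^m|\langle f_\xi,\psi_j\rangle|^2\Big)
\le\cE(f_\xi)=\cE(f)+|\xi|^2\|f\|^2\le\frac{\mu_0}2\|f\|^2 .
\]
So the sum over $j$ is at least $\frac12\|f\|^2$. We add these inequalities
over $\xi\in\Xi$ and apply Bessel's inequality to the Fourier coefficients of
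each $f\psi_j$. Since $0\le f\le1$,
\[
\frac{s^d|\Omega|}2\,\|f\|^2
\le\sum_{j=1}^m\sum_{\xi\in\Xi}
\Big|\int_\Omega f\psi_j\,e^{i\xi\cdot x}\,dx\Big|^2
\le|\Omega|\sum_{j=1}^m\|f\psi_j\|^2\le|\Omega|\,m .
\]
By \eqref{trial} and the choice of $s$, this yields
\begin{equation}\label{count}
m\ge|U|=n\ell^d .
\end{equation}
If $\ell\ge1$, then $m\ge n$. If $\ell<1$, then $n=1$ and $m$ is a positive
integer, so again $m\ge n$. Thus $N_u(1)\le N(\mu_0)$, and
Theorem~\ref{main} holds with $c=1/\mu_0$. \qed

\section{Volume counting and Anderson-type potentials}\label{S3}

\begin{proof}[Proof of Corollary~\ref{weyl}]
In the normalization $\nu=1$, \eqref{count} gives $|\Omega|N(1/c)\ge|S|$.
Undoing the scaling, we get $N(\nu/c)\ge\nu^{d/2}\cV(\nu)$, which is the
lower bound in \eqref{vol}.

For the upper bound take $\nu=2\mu$. After scaling we have $R_0\ge1$, hence
$\ell\ge1$. If $n=0$, Step~I shows that there are no eigenvalues to count.
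Otherwise, by \eqref{sizes} and \eqref{mass}, there is a dimensional constant
$\delta>0$ such that $\int_\Omega f\ge2\delta|S_4|$. Since $f\le\min(u,1)$
and $f$ vanishes outside $S_4$, we also have
$\int_\Omega f\le\delta|S_4|+|\{u\ge\delta\}|$. Therefore
\[
|\{u\ge\delta\}|\ge\delta|S_4|\ge\delta(2\sqrt d)^{-d}\,n .
\]
We combine this with Step~I and return to the original scale:
\[
N(\mu)\le\delta^{-1}(2\sqrt d)^d\,(2\mu)^{d/2}\,\cV(2\mu/\delta).
\]
As $\cV$ is nondecreasing, \eqref{vol} follows.

Finally, $N_W(\mu)=\gamma\fint_\Omega(\mu-1/u)_+^{d/2}$, where
$\gamma=(2\pi)^{-d}|B(0,1)|<1$. Hence $N_W(\mu)\le\mu^{d/2}\cV(\mu)$, while
$N_W(t\mu)\ge\mu^{d/2}\cV(\mu)$ for $t=1+\gamma^{-2/d}$. So \eqref{vol}
implies \eqref{phase}, after $C$ is replaced by $tC$.
\end{proof}

Suppose now that $V$ is random and that each realization is bounded and
nonnegative, as is the case for the Anderson potentials of \cite{DFM}.
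Inequality \eqref{new} holds for every realization. (The realization
$V\equiv0$ may have positive probability. For it we read $1/u\equiv0$; then
$U=\Omega$, Step~I needs only the Poincar\'e inequality, and Step~IV applies
with $f\equiv1$.) Consequently
\[
\bE\,N_u(c\mu)\le\bE\,N(\mu)\le\bE\,N_u(2\mu)\qquad\text{for all }\mu>0 .
\]
This recovers \cite[Theorem~1.13]{DFM}, with constants that do not depend on
the law of $V$ and with no independence assumption. The original proof goes
through Lifschitz tail bounds for $\bE\,N_u$. Those bounds are separate
results of \cite{DFM}, and we neither use nor reprove them.

\begin{thebibliography}{AFMWZ9}

\bibitem[ADFJM1]{ADFJM1} D.\,Arnold, G.\,David, M.\,Filoche, D.\,Jerison, and
S.\,Mayboroda, {\it Localization of eigenfunctions via an effective
potential.} Comm. Partial Differential Equations \textbf{44}, 1186--1216,
2019.

\bibitem[ADFJM2]{ADFJM2} D.\,Arnold, G.\,David, M.\,Filoche, D.\,Jerison, and
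S.\,Mayboroda, {\it Computing spectra without solving eigenvalue problems.}
SIAM J. Sci. Comput. \textbf{41}, B69--B92, 2019.

\bibitem[AFMWZ]{AFMWZ} D.\,Arnold, M.\,Filoche, S.\,Mayboroda, W.\,Wang, and
S.\,Zhang, {\it The landscape law for tight binding Hamiltonians.} Comm.
Math. Phys. \textbf{396}, 1339--1391, 2022.

\bibitem[BFS1]{BFS1} S.\,Bachmann, R.\,Froese, and S.\,Schraven,
{\it Counting eigenvalues of Schr\"odinger operators using the landscape
function.} J. Spectr. Theory \textbf{13}, 2023. arXiv:2306.03936.

\bibitem[BFS2]{BFS2} S.\,Bachmann, R.\,Froese, and S.\,Schraven,
{\it Two-sided Lieb--Thirring bounds.} arXiv:2403.19023, 2024.

\bibitem[BM]{BM} D.\,Bucur and D.\,Mazzoleni, {\it A surgery result for the
spectrum of the Dirichlet Laplacian.} arXiv:1410.5179, 2014.

\bibitem[DFM]{DFM} G.\,David, M.\,Filoche, and S.\,Mayboroda, {\it The
landscape law for the integrated density of states.} Adv. Math.
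\textbf{390}, 107946, 2021. arXiv:1909.10558. Theorem numbers refer to the
arXiv version.

\bibitem[F]{F} C.\,Fefferman, {\it The uncertainty principle.} Bull. Amer.
Math. Soc. (N.S.) \textbf{9}, 129--206, 1983.

\bibitem[FM]{FM} M.\,Filoche and S.\,Mayboroda, {\it Universal mechanism for
Anderson and weak localization.} Proc. Natl. Acad. Sci. USA \textbf{109},
14761--14766, 2012.

\bibitem[HPS]{HPS} E.\,M.\,Harrell II, L.\,Provenzano, and J.\,Stubbe,
{\it Complementary asymptotically sharp estimates for eigenvalue means of
Laplacians.} arXiv:1806.10366, 2018.

\bibitem[Kr]{Kr} P.\,Kr\"oger, {\it Upper bounds for the Neumann eigenvalues
on a bounded domain in Euclidean space.} J. Funct. Anal. \textbf{106},
353--357, 1992.

\bibitem[SWZ]{SWZ} L.\,Shou, W.\,Wang, and S.\,Zhang, {\it Landscape
estimates of the integrated density of states for Jacobi operators on
graphs.} arXiv:2406.06794, 2024.

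\end{thebibliography}
\end{document}
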